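\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of Kemnitz' Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of C.~Reiher, conjectured by A.~Kemnitz in 1983, says that among any $4n-3$
lattice points in the plane there are $n$ whose sum is divisible by $n$. We give a
simpler proof, in which one alternating sum is evaluated in two ways.
\end{abstract}

\maketitle

\section{Introduction}

Let $f(n,k)$ be the least integer such that among any $f(n,k)$ points of $\mathbb Z^k$
one can find $n$ whose sum is divisible by $n$. The equation $f(n,1)=2n-1$ is the theorem of
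P.~Erd\H{o}s, A.~Ginzburg, and A.~Ziv~\cite{EGZ}, and A.~Kemnitz~\cite{Kem} conjectured
that $f(n,2)=4n-3$. By two elementary observations of H.~Harborth~\cite{Har}, the whole
difficulty lies in the upper bound for a prime $n=p$.

After N.~Alon and M.~Dubiner~\cite{AD} had obtained $f(p,2)\le 6p-5$ and
L.~R\'onyai~\cite{Ron} had reached $f(p,2)\le 4p-2$, the conjecture was proved by
C.~Reiher~\cite{Rei} and, independently, by C.~di~Fiore (see~\cite{SC}, which also
gives a refinement). Reiher studies the numbers of zero-sum subsets of the six sizes
$p-1$, $p$, $2p-1$, $2p$, $3p-1$, and $3p$, and combines four congruences between them.
Two come directly from the Chevalley--Warning theorem, a third from averaging a further
such congruence over subsets and reducing binomial coefficients, and the fourth from
counting partitions into three parts. D.~J.~Grynkiewicz~\cite{Gry} streamlined this
proof by drawing the auxiliary congruences from a weighted Ax--Katz theorem, while
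keeping its plan. B.~Girard and S.~Zotova~\cite{GZ} adapted Reiher's argument to certain
$p$-groups of higher rank.

The proof below needs no such system of congruences and no binomial coefficients, and
it treats $p=2$ like any other prime. Its frame is R\'onyai's. In effect he sums, over
the zero-sum sets $C$ whose size is divisible by $p$, a weight that vanishes modulo $p$
for $|C|=2p$ but not for $C=\varnothing$. His weight, $2-\binom{|C|}{p}$, has degree $p$
in the characteristic vector of $C$, and this is why he needs $4p-2$ points. Our
contribution is a weight of degree at most $p-1$ that does the same job: the signed number
of zero-sum subsets of $C$ with fewer than $p$ elements. The device of fixing a small
zero-sum set and applying a congruence to the remaining points is taken from Reiher's
count of partitions.

The second section recalls the classical tools, with proofs, and the third one contains
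the new argument.

\section{Preliminary Results}

\subsection*{Notational conventions}
Throughout, $p$ is a prime, possibly $2$, and ``$\equiv$'' means congruence modulo $p$,
coordinate by coordinate. Our sets of lattice points are finite and may contain
repetitions, different copies of a point being treated as different elements. They lie
in $\mathbb Z^2$ unless we say otherwise. We write $\sum A$ for the sum of the elements
of $A$. A set $A$ is \emph{zero-sum} if $\sum A\equiv(0,0)$, and it is \emph{balanced}
if, in addition, $|A|\equiv 0$. In particular, the empty set is balanced.

\bigskip

The only algebraic fact we need is the following congruence of J.~E.~Olson~\cite{Ols}.
We give the standard polynomial proof.

\begin{thm}\label{thm:olson}
If $J$ consists of more than $k(p-1)$ points of $\mathbb Z^k$, then for every
$t\in\mathbb Z^k$ we have
\[
	\sum_{\substack{I\subseteq J\\ \sum I\equiv t}}(-1)^{|I|}\equiv 0\,.
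\]
\end{thm}

\begin{proof}
Let $v_1,\ldots,v_m$ be the elements of $J$, where $v_i=(v_{i1},\ldots,v_{ik})$, and put
\[
	P(x_1,\ldots,x_m)=\prod_{j=1}^k\Bigl(1-(v_{1j}x_1+\dots+v_{mj}x_m-t_j)^{p-1}\Bigr)\,.
\]
By Fermat's little theorem, the sum in question is congruent to
\[
	\sum_{x\in\{0,1\}^m}(-1)^{x_1+\dots+x_m}P(x)\,.
\]
As $\deg P\le k(p-1)<m$, each monomial of $P$ omits some variable $x_i$, and its
contributions for $x_i=0$ and for $x_i=1$ cancel.
\end{proof}

\begin{cor}\label{cor:ext}
If $A\subseteq J$ and $|J\setminus A|\ge 3p-2$, then
\[
	\sum_{\substack{A\subseteq C\subseteq J\\ C\text{ balanced}}}(-1)^{|C|}\equiv 0\,.
\]
\end{cor}

\begin{proof}
For $I\subseteq J\setminus A$, the set $C=A\cup I$ is balanced if and only if
$\bigl(\sum I,|I|\bigr)\equiv-\bigl(\sum A,|A|\bigr)$. So it suffices to append a third
coordinate $1$ to every point of $J\setminus A$, to apply Theorem~\ref{thm:olson} with
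$k=3$, and to multiply by $(-1)^{|A|}$.
\end{proof}

This yields a well-known observation of Alon and Dubiner~\cite{AD}.

\begin{cor}\label{cor:AD}
Every zero-sum set $C$ of size $3p$ has a zero-sum subset of size $p$.
\end{cor}

\begin{proof}
Apply Corollary~\ref{cor:ext} to $A=\varnothing$ and a set $J\subseteq C$ of size $3p-1$.
The empty set contributes $1$ to the sum, so $J$ has another balanced subset $B$. Its
size is $p$ or $2p$, and accordingly $B$ or $C\setminus B$ is as required.
\end{proof}

\section{Proof of Kemnitz' Conjecture}

Call a set \emph{short} if it is zero-sum and has fewer than $p$ elements, and define the
\emph{weight} of a set $C$ by
\[
	w(C)=\sum_{\substack{A\subseteq C\\ A\text{ short}}}(-1)^{|A|}\,.
\]
The empty set is short, so $w(\varnothing)=1$.

\begin{lem}\label{lem:weight}
If a zero-sum set $C$ of size $2p$ has no zero-sum subset of size $p$, then
$w(C)\equiv 0$.
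\end{lem}

\begin{proof}
Fix an element $z\in C$. The zero-sum subsets of $C$ fall into complementary pairs
$\{A,C\setminus A\}$. The two sizes in a pair add up to $2p$, so they have the same
parity, and neither of them is $p$. Thus exactly one member of each pair is short.
Since also exactly one member avoids $z$, we obtain
\[
	w(C)=\sum_{\substack{A\subseteq C\setminus\{z\}\\ A\text{ zero-sum}}}(-1)^{|A|}\,.
\]
As $|C\setminus\{z\}|>2(p-1)$, this is divisible by $p$ by Theorem~\ref{thm:olson}
with $k=2$.
\end{proof}

\begin{thm}\label{thm:main}
Every set $X$ of $4p-3$ lattice points in the plane has a zero-sum subset of size $p$.
\end{thm}

\begin{proof}
Changing the order of summation, we get
\[
	\sum_{\substack{C\subseteq X\\ C\text{ balanced}}}(-1)^{|C|}\,w(C)
	=\sum_{\substack{A\subseteq X\\ A\text{ short}}}(-1)^{|A|}
	\sum_{\substack{A\subseteq C\subseteq X\\ C\text{ balanced}}}(-1)^{|C|}\,.
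\]
Every short $A\subseteq X$ satisfies $|X\setminus A|\ge(4p-3)-(p-1)=3p-2$. Hence the
right side is congruent to $0$ by Corollary~\ref{cor:ext}.

Now suppose that $X$ has no zero-sum subset of size $p$. By Corollary~\ref{cor:AD} it has
none of size $3p$ either. So every nonempty balanced $C\subseteq X$ has size $2p$, and
Lemma~\ref{lem:weight} gives $w(C)\equiv 0$. The left side is therefore congruent to
$w(\varnothing)=1$, a contradiction.
\end{proof}

For completeness we add the usual passage from primes to all positive
integers~\cite{Har,Kem}.

\begin{cor}
For every positive integer $n$ we have $f(n,2)=4n-3$.
\end{cor}

\begin{proof}
The case $n=1$ is trivial, so let $n\ge 2$. We prove the upper bound by induction, writing
$n=pm$ with $p$ prime. Given $4n-3=(4m-4)p+(4p-3)$ points, Theorem~\ref{thm:main} allows
us to remove, one after another, $4m-3$ disjoint zero-sum sets of size $p$. Their
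centroids are lattice points, and by induction some $m$ of these centroids have a sum
divisible by $m$. The union of the corresponding $m$ sets consists of $n$ points whose sum
is divisible by $n$.

For the lower bound, choose $n-1$ points from each of the residue classes $(0,0)$, $(0,1)$,
$(1,0)$, and $(1,1)$ modulo $n$. If $n$ of these $4n-4$ points had a sum divisible by $n$,
then in each coordinate the residue $1$ would occur among them either $0$ or $n$ times.
All $n$ points would thus belong to the same class, which is impossible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD}
N.~Alon and M.~Dubiner, \emph{Zero-sum sets of prescribed size}, in: Combinatorics, Paul
Erd\H{o}s is Eighty, Vol.~1, J\'anos Bolyai Math. Soc., Budapest, 1993, 33--50.

\bibitem{EGZ}
P.~Erd\H{o}s, A.~Ginzburg, and A.~Ziv, \emph{Theorem in the additive number theory},
Bull. Res. Council Israel \textbf{10F} (1961), 41--43.

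\bibitem{GZ}
B.~Girard and S.~Zotova, \emph{The Erd\H{o}s--Ginzburg--Ziv constant of rank-two-like
$p$-groups}, arXiv:2510.23543 (2025).

\bibitem{Gry}
D.~J.~Grynkiewicz, \emph{A generalization of the Chevalley--Warning and Ax--Katz theorems
with a view towards combinatorial number theory}, arXiv:2208.12895 (2022).

\bibitem{Har}
H.~Harborth, \emph{Ein Extremalproblem f\"ur Gitterpunkte}, J. Reine Angew. Math.
\textbf{262/263} (1973), 356--360.

\bibitem{Kem}
A.~Kemnitz, \emph{On a lattice point problem}, Ars Combin. \textbf{16B} (1983), 151--160.

\bibitem{Ols}
J.~E.~Olson, \emph{A combinatorial problem on finite abelian groups, I}, J. Number Theory
\textbf{1} (1969), 8--10.

\bibitem{Rei}
C.~Reiher, \emph{On Kemnitz' conjecture concerning lattice-points in the plane},
Ramanujan J. \textbf{13} (2007), 333--337; arXiv:1603.06161.

\bibitem{Ron}
L.~R\'onyai, \emph{On a conjecture of Kemnitz}, Combinatorica \textbf{20} (2000), 569--573.

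\bibitem{SC}
S.~Savchev and F.~Chen, \emph{Kemnitz' conjecture revisited}, Discrete Math. \textbf{297}
(2005), 196--201.

\end{thebibliography}

\end{document}
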